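\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\umu}{\underline{\mu}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\eps}{\varepsilon}

\title{The Clonal Boundary of a Coalescent Point Process\\ by the Method of Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Throw Poissonian mutations on the branches of a coalescent point process, and call a leaf \emph{clonal} if its lineage avoids them all. Duchamps and Lambert showed that the clonal leaves form the range of an explicit subordinator, and that the tree they span is again a coalescent point process.

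We derive both statements, under the original assumptions, from one identity. It is obtained by integrating over ordered tuples of clonal leaves and recognizing the moments of exponential variables. The proof involves no filtration, stopping time or representation theorem for regenerative sets. We also recover, by comparing two densities, their identification of a pure-birth tree with measured boundary as a coalescent point process.

\bigskip
\noindent MSC subject classifications: primary 60J80; secondary 60G51, 60G55, 92D10.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the part of a population that still carries the ancestral allele. The genealogy is a \emph{coalescent point process} (CPP), an ultrametric tree whose leaves are indexed by an interval and whose branch heights are the atoms of a Poisson process \cite{Pop,LUB}. Mutations are neutral and Poissonian, and each one creates a new allele. The main result of Duchamps and Lambert \cite[Theorem 3.3]{DL} gives the law of the set of mutation-free leaves and of the tree they span, and their formulas for the allele frequency spectrum rest on it. Our goal is a simpler proof of this result.

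For finite trees and a constant mutation rate, the law of the clonal tree was found by Lambert \cite[Proposition 3.1]{Lam}, and a similar formula describes a CPP subject to mass extinctions \cite{LS}. For infinite trees, the only proof we know of at this level of generality is that of \cite{DL}. It shows that the clonal set is progressively measurable and regenerates at stopping times, appeals to the theorem representing regenerative sets by subordinators, and identifies the subordinator through its renewal measure. A second stopping-time argument then shows that the clonal branch heights are Poissonian, and a separate computation gives their intensity.

Here, we only need to look at the tree at deterministic positions. Pick leaves from left to right. Each new leaf adds one branch to the tree spanned by the previous ones, and if these are clonal, the new leaf is clonal exactly when this branch has no mutation. Integrals over tuples of clonal leaves therefore factorize. They turn out to be the moments of the very function we want to compute, and the subordinator and the Poisson process are read off from the same formula.

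The ingredients have a long history. Factorization at deterministic times is the defining property of Kingman's regenerative phenomena \cite{Kin}. Turning it into moments of an occupation time is Kac's method \cite{DK,FP}. Moments of genealogies, and of CPPs in particular, are used to prove limit theorems in \cite{FRS,ST}. The one-leaf integrals \eqref{eq:two} below already appear in \cite{DL}. What we add is the observation that these integrals, combined with multiplicativity, give all the finite-dimensional laws at once.

Section \ref{sec:prelim} sets up the model. In Section \ref{sec:clonal} we state the main result, Theorem \ref{thm:main}, and deduce it from Proposition \ref{prop:key}. Section \ref{sec:yule} is independent of Section \ref{sec:clonal}. It gives a short proof of the theorem that motivates the model, namely that pure-birth trees with measured boundary are time-changed CPPs \cite[Theorem 5.6]{DL}. We do not revisit the dynamics studied in \cite[Section 4]{DL}. No result of \cite{DL} is used, and the textbook facts we need are listed in the appendix.

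\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Combs and Coalescent Point Processes}

Let $\nu$ be a measure on $(0,\infty]$ such that $\onu(x):=\nu([x,\infty])$ is finite and positive for all $x\in(0,\infty)$. Set $\onu(0):=\nu((0,\infty])$, which may be infinite. Given a Poisson point process on $[0,\infty)\times(0,\infty]$ with intensity $\dd t\otimes\nu$, put $f(t):=x$ if $(t,x)$ is an atom, and $f(t):=0$ if there is no atom with abscissa $t$. We call $f$ a \textbf{Poisson comb} and the segments $\{t\}\times(0,f(t))$ its \textbf{teeth}. For each $\eps>0$, a bounded interval contains finitely many teeth higher than $\eps$. Write
\[
H(s,t):=\max_{(s,t]}f\quad(s<t),\qquad H(t,t):=0 .
\]

The \textbf{ancestor} of $t$ at height $y>0$ is the point $(r,y)$, where $r$ is the position of the last tooth in $(0,t]$ higher than $y$. If there is no such tooth, then $r=0$ and the ancestor lies on the \textbf{origin branch}. The ancestors of $t$ form its \textbf{lineage}. For $s\le t$, it is immediate that
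\begin{equation}\label{eq:geom}
\begin{aligned}
&\text{at heights $y\ge H(s,t)$, the points $s$ and $t$ have the same ancestor;}\\
&\text{at heights $y< H(s,t)$, the ancestor of $t$ lies on a tooth in $(s,t]$.}
\end{aligned}
\end{equation}
The distance between the ancestor of $s$ at height $y$ and that of $t$ at height $y'$ is
\begin{equation}\label{eq:dist}
2\max\{y,y',H(s,t)\}-y-y'.
\end{equation}

\begin{definition}
For $z\in(0,\infty]$, let $T(z):=\inf\{t:f(t)\ge z\}$. The \textbf{coalescent point process} CPP$(\nu,z)$ is the completion of the union of the lineages of the points $t\in[0,T(z))$, cut at height $z$. Each such lineage ends in a leaf at height $0$, and Lebesgue measure on $[0,T(z))$ induces a \textbf{measure $\ell$ on the boundary}. When $z=\infty$, we simply speak of a CPP with intensity $\nu$.
\end{definition}

\subsection{Mutations and Clonal Leaves}

Let $\mu$ be a measure on $[0,\infty)$ and $\umu(x):=\mu([0,x])$. Given $f$, each tooth and the origin branch carry independent Poisson processes of \textbf{mutations}, with intensity $\mu$ in the height variable. This defines the marked tree CPP$(\nu,\mu,z)$. Until the end of Section \ref{sec:clonal} we make the assumptions of \cite{DL}:
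\begin{equation}\tag{H}\label{H}
\begin{gathered}
0<\onu(x)<\infty\ \text{ and }\ \umu(x)<\infty\ \text{ for }0<x<\infty,\qquad \mu([0,\infty))=\infty,\\
\nu\text{ and }\mu\text{ have no atom in }[0,\infty).
\end{gathered}
\end{equation}
We also leave the origin branch free of mutations. For CPP$(\nu,\mu,z)$ with $z<\infty$, this amounts to conditioning on the event that it has none.

\begin{definition}
The \textbf{clonal set} $R$ is the set of $t\ge0$ whose lineage contains no mutation. The \textbf{reduced clonal subtree} is the completion of the union of these lineages, with the measure induced by Lebesgue measure on $R$.
\end{definition}

This is the set denoted $\widetilde R$ in \cite{DL}. It contains $0$. An infinite tooth has mutations at arbitrarily large heights, so $H(0,t)<\infty$ for all $t\in R$.

Let $C(s,t)$ be the indicator that the lineage of $t$ has no mutation below height $H(s,t)$, so that $\1_{\{t\in R\}}=C(0,t)$. By the first line of \eqref{eq:geom}, if $s\in R$ and $t\ge s$, then $t\in R$ if and only if $C(s,t)=1$. Hence, for $0=t_0<t_1<\dots<t_m$,
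\begin{equation}\label{eq:cocycle}
\1_{\{t_1,\dots,t_m\in R\}}=\prod_{j=1}^m C(t_{j-1},t_j).
\end{equation}
By the second line of \eqref{eq:geom}, the pair $(C,H)(s,t)$ depends only on the marked teeth in $(s,t]$. So these pairs are independent over disjoint intervals, and their law depends only on $t-s$. Finally, a lineage has exactly one point at each height, so
\begin{equation}\label{eq:one}
\E[C(0,t)\mid f]=\e^{-\umu(H(0,t))},\qquad \PP(H(0,t)\le y)=\e^{-t\onu(y)}\quad(t>0,\ 0\le y<\infty).
\end{equation}

\section{The Clonal Boundary}\label{sec:clonal}

\subsection{Clonal Subordinator, Clonal CPP}

Write $|\cdot|$ for Lebesgue measure, and let
\[
L(t):=|R\cap[0,t]|,\qquad \zeta:=|R|,\qquad \sigma_a:=\inf\{t\ge0:L(t)>a\}.
\]
The process $\sigma$ is right-continuous, and $\sigma_a<\infty$ if and only if $a<\zeta$. Since $L$ is continuous,
\begin{equation}\label{eq:inverse}
t\le\sigma_a\iff L(t)\le a .
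\end{equation}
Moreover, $\sigma$ is strictly increasing on $[0,\zeta)$ and maps Lebesgue measure on $[0,\zeta)$ to Lebesgue measure on $R$.

\begin{theorem}[Duchamps and Lambert]\label{thm:main}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item The set $R$ is regenerative. It is the range of $\sigma$, which is a (possibly killed) subordinator with Laplace exponent $\varphi$ given by
\[
\frac1{\varphi(\lambda)}=\int_{(0,\infty)}\frac{\e^{-\umu(x)}}{\lambda+\onu(x)}\,\mu(\dd x),\qquad\lambda>0 .
\]
\item The reduced clonal subtree is a CPP with intensity $\nu^\mu$, where, with $W:=1/\onu$,
\[
\frac1{\nu^\mu([x,\infty])}=W^\mu(x):=W(0)+\int_0^x\e^{-\umu(y)}\,\dd W(y),\qquad 0<x<\infty.
\]
Likewise, the subtree of CPP$(\nu,\mu,z)$ spanned by $R\cap[0,T(z))$ is a CPP$(\nu^\mu,z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The function $W^\mu$ is positive, continuous and nondecreasing, so it does define a measure $\nu^\mu$ on $(0,\infty]$, whose only possible atom is at $\infty$. Regenerative sets and ranges of subordinators are usually taken to be closed, in which case (i) refers to the closure of $R$. We prove the equality of $R$ and the range before taking closures.
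\end{remark}

We first check that $\sigma$ misses no clonal leaf.

\begin{lemma}\label{lem:range}
Almost surely, $R=\{\sigma_a:0\le a<\zeta\}$. In particular, $\sigma_0=0$.
\end{lemma}

\begin{proof}
Let $R_\eps$ be the set of $t$ whose lineage has no mutation above height $\eps$. By \eqref{eq:geom}, its indicator is constant on each of the intervals $[r,r')$ into which the teeth higher than $\eps$ cut the half-line. Thus $R=\bigcap_{\eps>0}R_\eps$ is closed under decreasing limits. For $a<\zeta$, the point $\sigma_a$ is such a limit of points of $R$, so $\sigma_a\in R$.

Conversely, $t=\sigma_{L(t)}$ as soon as $L(q)>L(t)$ for all rational $q>t$. So fix $q>0$, and consider the event $E$ that $L(t)=L(q)$ for some $t\in R\cap[0,q)$. We must show that $E$ is negligible. The set $R_\eps\cap[0,q)$ is a nonempty finite union of intervals $[r,r')$. Let $g$ be its supremum and
\[
D_n:=n\,\big|[g-1/n,g)\cap(R_\eps\setminus R)\big|.
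\]
The comb and the mutations above $\eps$ determine $R_\eps$ and $g$. Given them, each point of $R_\eps$ lies outside $R$ with probability at most $\umu(\eps)$, whence $\E D_n\le\umu(\eps)$. On $E$ we have $t<g\le q$, so $D_n=1$ for all large $n$. By Fatou's lemma, $E$ is contained in an event of probability at most $\umu(\eps)$, and this tends to $0$ with $\eps$.
\end{proof}

\subsection{Moments of the Clonal Set}

For $\lambda\in[0,\infty)$ and $x\in(0,\infty]$ with $(\lambda,x)\neq(0,\infty)$, define the \textbf{weight}
\[
F(s,t):=\e^{-\lambda(t-s)}\,\1_{\{H(s,t)\le x\}},\qquad s\le t<\infty,
\]
with $F(s,\infty):=0$. Weights are right-continuous in $(s,t)$, since the teeth higher than $x$ form a discrete set. They are also multiplicative: $F(r,t)=F(r,s)F(s,t)$ for $r\le s\le t$. The \textbf{mass} of $F$ is
\[
u(\lambda,x):=\int_0^\infty\E[C(0,t)F(0,t)]\,\dd t .
\]
By \eqref{eq:one}, the measure $\int_0^\infty\e^{-\lambda t}\,\PP(H(0,t)\in\dd y)\,\dd t$ gives $[0,y]$ the mass $1/(\lambda+\onu(y))$, and $u(\lambda,x)$ is the integral of $\e^{-\umu}$ over $[0,x]$ against this measure. Therefore $0<u(\lambda,x)<\infty$, and
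\begin{equation}\label{eq:two}
u(0,x)=W^\mu(x),\qquad u(\lambda,\infty)=\frac1{\varphi(\lambda)},
\end{equation}
where $\varphi$ is the function displayed in Theorem \ref{thm:main}. The second equality is Fubini's theorem applied to $\e^{-\umu(h)}=\int\1_{\{h\le y\}}\e^{-\umu(y)}\mu(\dd y)$, which holds because $\mu$ is diffuse with infinite mass.

\begin{prop}\label{prop:key}
Let $F_1,\dots,F_n$ be weights with masses $u_1,\dots,u_n$. For $b\in(0,\infty)^n$, set $a_0:=0$ and $a_i:=b_1+\dots+b_i$. Then
\begin{equation}\label{eq:key}
\E\prod_{i=1}^nF_i(\sigma_{a_{i-1}},\sigma_{a_i})=\prod_{i=1}^n\e^{-b_i/u_i}.
\end{equation}
\end{prop}

\begin{proof}
Take any weights $F'_1,\dots,F'_m$ with masses $u'_1,\dots,u'_m$, and let $c_0=t_0=0$. The change of variables $t_j=\sigma_{c_j}$, then \eqref{eq:cocycle}, then independence and stationarity give
\begin{align*}
\E\int_{0<c_1<\dots<c_m}\prod_{j=1}^mF'_j(\sigma_{c_{j-1}},\sigma_{c_j})\,\dd c
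&=\E\int_{0<t_1<\dots<t_m}\prod_{j=1}^mC(t_{j-1},t_j)F'_j(t_{j-1},t_j)\,\dd t\\
&=u'_1\cdots u'_m .
\end{align*}
Apply this to the list made of $k_1+1$ copies of $F_1$, then $k_2+1$ copies of $F_2$, and so on, where $k_i\ge0$. Call $a_i$ the last integration variable of the $i$-th group. By multiplicativity, the factors of this group collapse to $F_i(\sigma_{a_{i-1}},\sigma_{a_i})$. Its other $k_i$ variables lie in increasing order in $(a_{i-1},a_i)$, so they contribute the volume $b_i^{k_i}/k_i!$. Writing $G(b)$ for the left-hand side of \eqref{eq:key}, we obtain
\[
\int_{(0,\infty)^n}G(b)\prod_{i=1}^n\frac{b_i^{k_i}}{k_i!}\,\dd b=\prod_{i=1}^nu_i^{k_i+1}.
\]
Multiply by $\prod_i\theta_i^{k_i}$, with $0<\theta_i<1/u_i$, and sum over $k_1,\dots,k_n$:
\[
\int G(b)\,\e^{\theta\cdot b}\,\dd b=\prod_{i=1}^n\frac{u_i}{1-\theta_iu_i}=\int\prod_{i=1}^n\e^{-b_i/u_i}\,\e^{\theta\cdot b}\,\dd b .
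\]
By uniqueness of Laplace transforms, \eqref{eq:key} holds for almost every $b$. Since $\sigma$ and the weights are right-continuous, $G$ is continuous under coordinatewise decreasing limits, by dominated convergence. So \eqref{eq:key} holds for every $b$.
\end{proof}

The two parts of the theorem correspond to the two masses in \eqref{eq:two}.

\paragraph{The subordinator.}
\begin{proof}[Proof of Theorem \ref{thm:main}, (i)]
With parameters $(\lambda_i,\infty)$, identity \eqref{eq:key} reads
\[
\E\Big[\prod_{i=1}^n\e^{-\lambda_i(\sigma_{a_i}-\sigma_{a_{i-1}})};\ \sigma_{a_n}<\infty\Big]=\prod_{i=1}^n\e^{-b_i\varphi(\lambda_i)} .
\]
So $\sigma$ has independent stationary increments until it is killed: it is a subordinator with Laplace exponent $\varphi$. By Lemma \ref{lem:range} its range is $R$, which is therefore regenerative.
\end{proof}

\paragraph{The clonal comb.}
Contract each level set of $L$ to a point and keep its highest tooth. That is, set
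\[
f^\mu(a):=\max\{f(t):L(t)=a\},\qquad 0<a<\zeta .
\]
By \eqref{eq:inverse},
\begin{equation}\label{eq:comb}
\max_{(a,a']}f^\mu=H(\sigma_a,\sigma_{a'})<\infty,\qquad 0\le a<a'<\zeta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, (ii)]
By \eqref{eq:dist}, \eqref{eq:comb} and Lemma \ref{lem:range}, sending the lineage of $a$ to the lineage of $\sigma_a$ defines an isometry from the tree of the comb $f^\mu$ on $[0,\zeta)$ onto the reduced clonal subtree. It preserves heights, order and measure. It also restricts to the trees of height $z$, because $\sigma_a<T(z)$ if and only if $\max_{(0,a]}f^\mu<z$.

It remains to find the law of $f^\mu$. With parameters $(0,x_i)$, identity \eqref{eq:key} reads
\[
\PP\Big(a_n<\zeta,\ \max_{(a_{i-1},a_i]}f^\mu\le x_i\text{ for all }i\Big)=\prod_{i=1}^n\e^{-b_i\,\nu^\mu((x_i,\infty])}.
\]
The same formula holds for a Poisson comb with intensity $\nu^\mu$, with $\zeta$ the position of its first infinite tooth ($\zeta=\infty$ if there is none). These events are stable under intersection, by passing to a common subdivision. They determine $\zeta$ and the maxima of the comb over subintervals of $[0,\zeta)$, hence the comb itself. So the two stopped combs have the same law.
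\end{proof}

\section{From Pure-Birth Trees to the CPP}\label{sec:yule}

Let $\beta$ and $\mu$ be diffuse Radon measures on $J=[t_0,t_\infty)$ with $\beta(J)=\infty$. In the \textbf{pure-birth tree} with rate $\beta$, one individual is born at time $t_0$. Each individual, independently, splits into a left and a right child at the first atom after its birth of a Poisson process with intensity $\beta$. Mutations fall on each branch with intensity $\mu$. Set $\psi(t):=\e^{-\beta([t_0,t))}$, and let $N_v(t)$ be the number of descendants of the individual $v$ alive at time $t$. The boundary carries the measure $\mathscr L$ which gives the infinite lineages through $v$ the mass $\lim_{t\uparrow t_\infty}\psi(t)N_v(t)$.

\begin{theorem}[Duchamps and Lambert]\label{thm:yule}
After each time $t$ is replaced by the height $\psi(t)$, the pure-birth tree with its mutations and the measure $\mathscr L$ has the law of a CPP$(\dd x/x^2,\mu\circ\psi^{-1},1)$ with the measure $\ell$.
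\end{theorem}

\begin{remark}
Here $\mu\circ\psi^{-1}$ need not satisfy \eqref{H}, and the origin branch, including its top point, does receive mutations. The idea behind the proof is Kendall's \cite{Ken}: given its limit, a Yule process is a time-changed Poisson process. Bertoin and Goldschmidt \cite{BG} extended this to the masses of subfamilies and noted the link with Brownian excursions. The computation below is an ordered version of theirs.
\end{remark}

\begin{proof}
We encode a binary tree by its successive splitting heights $1/w_1>1/w_2>\cdots$ and by the ranks $j_k\in\{1,\dots,k\}$, from left to right, of the branches that split. Fix $n$ and $j_1,\dots,j_n$.

\emph{The pure-birth tree.} The map $-\log\psi$ sends $\beta$ to Lebesgue measure on $[0,\infty)$, so on this time scale each individual splits at rate $1$. The splitting times $\tau_k=\log w_k$, with the prescribed ranks and $\tau_0:=0$, therefore have law
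\[
\prod_{k=1}^n\e^{-k(\tau_k-\tau_{k-1})}\,\dd\tau_k=w_n^{-n-1}\,\dd w_1\cdots\dd w_n,\qquad 1<w_1<\dots<w_n .
\]

\emph{The CPP.} The map $(t,x)\mapsto(t,1/x)$ turns the atoms of the comb into a Poisson process $\Pi$ with Lebesgue intensity on the quadrant. The variable $T=T(1)$ is standard exponential and independent of the atoms of $\Pi$ above level $1$. Let $(s_k,w_k)$ be the atoms in $(0,T)\times(1,\infty)$, by increasing $w_k$. The joint density of $T$ and the first $n$ of them is $\e^{-T}\e^{-T(w_n-1)}=\e^{-Tw_n}$. Now $j_k$ is the rank of $s_k$ among $s_1,\dots,s_k$, so fixing $j_1,\dots,j_n$ means fixing the order of $s_1,\dots,s_n$. These points cut $(0,T)$ into $n+1$ intervals with total length $T$. Integrating over their lengths gives $w_n^{-n-1}$ again. Hence the two trees have the same law.

\emph{The measures.} In the CPP, the leaves descending from a branch $v$ form an interval $I_v$. For large $w$, the number of descendants of $v$ at height $1/w$ differs by a bounded amount from $\Pi(I_v\times(1,w))$. By the strong law of large numbers, $\Pi(I\times(1,w))/w\to|I|$ almost surely for all intervals $I$ with rational endpoints, and so for all bounded intervals by monotonicity. Thus $\ell$ is obtained from the tree by the same limit as $\mathscr L$.

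\emph{The mutations.} Almost surely, no splitting height is among the countably many values that $\psi$ takes more than once. By the mapping theorem, given the tree, the images of the mutations are then independent Poisson processes with intensity $\mu\circ\psi^{-1}$ on the branches, as in the CPP.
\end{proof}

\appendix
\section{Appendix: Standard Facts}

\paragraph{Poisson processes.} We use independence over disjoint sets, the marking and mapping theorems, and the strong law of large numbers; see \cite{KinPP}.

\paragraph{Laplace transforms.} Two measures on $[0,\infty)^n$ coincide if their integrals of $b\mapsto\e^{\theta\cdot b}$ are finite and equal for all $\theta$ in a nonempty open subset of $\mathbb R^n$.

\paragraph{Subordinators.} A subordinator is a nondecreasing right-continuous process $\sigma$ in $[0,\infty]$, started at $0$, such that given $\sigma_a<\infty$, the increment $\sigma_{a+b}-\sigma_a$ is independent of $(\sigma_c)_{c\le a}$ and has the law of $\sigma_b$. Its Laplace exponent is defined by $\E[\e^{-\lambda\sigma_a};\sigma_a<\infty]=\e^{-a\varphi(\lambda)}$. The closed range of a subordinator is a regenerative set \cite[Section 2.1]{Ber}. We use this only to justify the word ``regenerative'' in Theorem \ref{thm:main}. The converse, which is the hard direction, is not needed.

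\end{document}
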